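\documentclass[a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Om}{\Omega}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ms}{{\mathbb M}^{n\times n}_{sym}}
\newcommand{\MD}{{\mathbb M}^{n\times n}_D}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Kr}{K_{\rm res}}
\newcommand{\ol}{\overline}

\title[Plasticity with softening in arbitrary dimension]
{Globally stable evolutions in plasticity with softening: a sharp existence theorem in arbitrary dimension}
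\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dal Maso, DeSimone, Mora, and Morini proved the existence of globally stable quasistatic evolutions of Young measures for two-dimensional plasticity with softening. We show that their conclusion holds in every dimension if the residual elastic domain is an intersection of half-spaces whose normals are pure shears. This condition is automatic in the plane. For materials that do soften, it is also necessary for existence with all potentials and elasticity tensors. In particular, the two-dimensional theorem is false in every dimension $n\ge3$, even for arbitrarily small softening moduli. If the elastic strain is included in the Young measure, evolutions with an exact energy balance exist without any geometric condition.
\end{abstract}
\maketitle

{\small
\noindent{\bf Keywords:} plasticity with softening, rate independent evolution, Young measures, Tresca criterion, non-existence, laminates

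\noindent{\bf Mathematics Subject Classification:} 74C05 (28A33, 49J45, 74G65, 42B20)}

\tableofcontents

\section{Introduction}

In small strain associative plasticity the state of a body $\Om\subset\R^n$ consists of a displacement $u$, an elastic strain $e$, a trace free plastic strain $p$ with $Eu=e+p$, and an internal variable $z$. When the body is driven by a boundary displacement $w(t)$, time discretization leads to the minimization of
\begin{equation}\label{intro}
\QQ(e)+\HH(p-p^{i-1},z-z^{i-1})+\V(z)\,.
\end{equation}
Here $\QQ$ is the elastic energy, with elasticity tensor $\C$, and the density of the dissipation $\HH$ is the support function of a convex set $K$. Softening is described by the concavity of the density $V$ of $\V$. Minimizing sequences may both oscillate and concentrate.

Dal Maso, DeSimone, Mora, and Morini \cite{DDMM} formulated the continuous time problem by means of global stability and energy balance. They describe $(p,z)$ by a system of generalized Young measures \cite{GY}, while $e$ remains a function, approximated strongly in $L^2$. Their main result, \cite[Theorem~4.6]{DDMM}, gives existence for $n=2$. Its proof uses the fact that every trace free symmetric $2{\times}2$ matrix is a pure shear $a\odot b$, with $a\perp b$. To our knowledge the case $n\ge3$ has remained open. Related existence results concern vanishing viscosity solutions \cite{VV}, Young measure solutions for nonconvex elastic energies \cite{Fia}, and softening regularized by a damage gradient \cite{Cri}.

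We show that the answer depends on the {\it residual elastic domain\/} $\Kr$, the set of stresses which are admissible at every stage of softening. We say that $\Kr$ is {\it of Tresca type\/} if it is an intersection of half-spaces whose normals are pure shears. This is true for every convex body if $n=2$. For $n=3$ it is true for the Tresca criterion and for the Schmid criterion of single crystals, and false for the von Mises criterion.

If $\Kr$ is of Tresca type, then evolutions in the sense of \cite{DDMM} exist in every dimension (Theorem~\ref{exist}). The domain need only be Lipschitz, $z$ may be a vector, and no smoothness, symmetry, or strict convexity is required of $K$ and $-V$. Thus the result extends that of \cite{DDMM} also for $n=2$. For general $\Kr$ the same theorem gives an evolution, still with global stability and exact energy balance, in which $e$ is one of the variables of the Young measure.

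This enlargement cannot be avoided. If the material does soften and $\Kr$ is not of Tresca type, then for a dense set of tensors $\C$ there is a potential, with the prescribed behaviour at infinity, for which no evolution in the sense of \cite{DDMM} exists (Theorem~\ref{nec}). For $n\ge3$ existence fails for {\it every\/} $K$ allowed in \cite{DDMM} and {\it every\/} $\C$, with a potential which satisfies all the hypotheses of \cite{DDMM} and has $\sup|V''|$ as small as we like (Theorem~\ref{fail}). In these counterexamples $\Om$ can be a ball, the initial state is homogeneous and stress free, and $w(t)$ is linear in $x$. Section~\ref{exa} gives a counterexample for the explicit constitutive law of \cite[Section~5]{DDMM}. We do not claim that existence fails for each individual pair $(V,\C)$ when $\Kr$ is not of Tresca type.

The existence proof does not require the relaxation of \eqref{intro}. We use approximate minimizers, as in \cite{MRS}, and derive a pointwise bound for the stress from stability, with the help of a theorem of Kirchheim and Kristensen \cite{KK}. The lower energy estimate follows the argument of \cite{DDMM}. Strong convergence of $e$ is then deduced from the energy balance, as is done for perfect plasticity in \cite{DDM}. The link between slips and the Tresca criterion appears in a static setting in \cite{BDV}. The role of the wave cone in general concentrations has recently been clarified in \cite{GR}, whose results are not used here.

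Non-existence rests on a sharp lower bound for \eqref{intro}, which is approached only by mixtures of two states with different stresses. We prove it by combining the Fourier method for two quadratic wells \cite{Kohn} with a Calder\'on--Zygmund decomposition, which is needed because of the linear growth; singular integrals are used for related purposes in \cite{Bou} and \cite{Mul}. Since an evolution need not minimize \eqref{intro}, a further argument is required: we show by Gronwall's lemma that an evolution with non-oscillating stress would attain the bound. This is impossible, for the same reason as in the two-well problem of \cite{BJ}.

\section{Notation and preliminary results}

\subsection{Mathematical preliminaries}
Let $n\ge2$. We write $\Ms$ for the space of symmetric matrices, $\MD$ for its trace free subspace, and $\xi_D$ for the projection of $\xi$ onto $\MD$. The closed cones
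$$
\Lambda:=\{a\odot b: a,b\in\R^n\}\,,\qquad \Lambda_D:=\Lambda\cap\MD
$$
span $\Ms$ and $\MD$, respectively. The cone $\Lambda_D$ of {\it pure shears\/} equals $\MD$ if $n=2$ and is nowhere dense in $\MD$ if $n\ge3$. We denote by $\|\cdot\|_r$ the norm of $L^r$, and by $\|\cdot\|_1$ also the norm of the space $M_b$ of bounded measures. The constant $C$ may change from line to line.

\medskip\noindent{\bf Generalized Young measures.}
The following facts are taken from \cite{GY}. Let $\Xi$ be a finite dimensional Hilbert space. An element $\mu$ of $GY(\ol\Om;\Xi)$ acts on continuous functions $f(x,\xi,\eta)$, positively one-homogeneous in $(\xi,\eta)\in\Xi{\times}\R$, by
$$
\langle f,\mu\rangle=\int_\Om\int_\Xi f(x,\xi,1)\,d\mu^x(\xi)\,dx+\int_{\ol\Om\times\{|\xi|=1\}}f(x,\xi,0)\,d\mu^\infty(x,\xi)\,.
$$
Here the $\mu^x$ are probability measures with integrable first moment and $\mu^\infty\ge0$ is a finite measure. Bounded sets are metrizable and relatively compact for weak$^*$ convergence. On such sets it suffices to test with functions $f$ which are Lipschitz in $(\xi,\eta)$. For $P\in M_b(\ol\Om;\Xi)$, with Lebesgue decomposition $P^a+P^s$, one sets
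$$
\langle f,\delta_P\rangle:=\int_\Om f(x,P^a,1)\,dx+\int_{\ol\Om}f(x,\tfrac{dP^s}{d|P^s|},0)\,d|P^s|\,.
$$
For Lipschitz $f$ this is a Lipschitz function of $P$. By Reshetnyak's theorem \cite{Res}, $\delta_{P_j}\wto\delta_P$ whenever $P_j\wto P$ weakly$^*$ and $\|(P_j,1)\|_1\to\|(P,1)\|_1$.

A {\it system\/} with values in $\Xi$ is a family $\mu_{t_1\dots t_l}\in GY(\ol\Om;\Xi^l)$, $0\le t_1<\dots<t_l$, compatible with the coordinate projections. It is {\it left-continuous\/} if $\mu_{s_1\dots s_l}\wto\mu_{t_1\dots t_l}$ as $s_i\to t_i$ with $s_i\le t_i$.

\medskip\noindent{\bf Directional convexity.}
We shall use the following case of \cite[Theorem~1.1]{KK}.
\begin{itemize}
\item[(KK)] Let $g\colon\MD\to\R$ be positively one-homogeneous and convex on all lines with direction in $\Lambda_D$. For every $\xi\in\Lambda_D$ there is a linear function which lies below $g$ and agrees with $g$ at $\xi$.
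\end{itemize}

\noindent{\bf Singular integrals.}
Let $S$ be a Fourier multiplier on $\R^n$ whose symbol is homogeneous of degree zero and smooth away from the origin. The Calder\'on--Zygmund decomposition at height one gives the following statement, with $C=C(S)$; see \cite[Chapters~I--III]{Ste}.
\begin{itemize}
\item[(CZ)] Let $y$ be a bounded vector valued function with compact support and let $M:=\|y\|_1$. Then $y=y_g+y_b$, where $|y_g|\le2^n$, $\|y_g\|_1\le M$, and $y_b$ is bounded, with compact support and integral zero. Moreover there is a set $B$ with $|B|\le CM$ and $\int_{\R^n\setminus B}|Sy_b|\,dx\le CM$.
\end{itemize}
Note that $Sy_b$ belongs to $L^2$ and is $O(|x|^{-n-1})$ at infinity, hence it is integrable. Its Fourier transform tends to zero at the origin, so that $\int Sy_b\,dx=0$.

\subsection{Mechanical preliminaries}
The following assumptions hold throughout the paper.

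\medskip\noindent{\bf The reference configuration and the elasticity tensor.}
The set $\Om\subset\R^n$ is a bounded connected Lipschitz domain, with outer normal $n_\Om$, and $\Gamma_0\subset\partial\Om$ is nonempty and relatively open. The tensor $\C$ is any symmetric positive definite operator on $\Ms$. We put $Q(\xi):=\frac12\C\xi:\xi$ and $\QQ(e):=\int_\Om Q(e)\,dx$. The stress is $\sigma:=\C e$.

\medskip\noindent{\bf Admissible strains.}
For $w\in H^1(\Om;\R^n)$ let $A(w)$ be the set of all $(u,e,p)\in BD(\Om){\times}L^2(\Om;\Ms){\times}M_b(\ol\Om;\MD)$ such that $Eu=e+p$ in $\Om$ and $p$ has surface density $(w-u)\odot n_\Om$ on $\Gamma_0$. The subset $A_{reg}(w)$ is defined by the further conditions $u\in W^{1,1}_{loc}$ and $p\in L^1$, which imply $u=w$ on $\Gamma_0$. On the vector space $A_{reg}(0)$ we have $\|u\|_1\le C\|Eu\|_1$; see \cite[Chapter~II, Section~2]{Tem}.

\medskip\noindent{\bf Dissipation and softening.}
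Let $m\ge1$. Let $K\subset\MD{\times}\R^m$ be a compact convex neighbourhood of the origin, with support function $H$. Let $V\colon\R^m\to\R$ be concave and Lipschitz, with recession function $V^\infty(\vt):=\lim_{t\to+\infty}V(t\vt)/t$. We assume that
\begin{equation}\label{coerc}
H(\xi,\vt)+V^\infty(\vt)\ge c_0(|\xi|+|\vt|)\qquad\text{for some }c_0>0\,.
\end{equation}
By concavity,
\begin{equation}\label{conc}
V(\theta+\vt)-V(\theta)\ge V^\infty(\vt)\,.
\end{equation}
Let $\{V\}(\theta,\eta):=\eta V(\theta/\eta)$ for $\eta>0$ and $\{V\}(\theta,\eta):=V^\infty(\theta)$ for $\eta\le0$. For $\mu\in GY(\ol\Om;\MD{\times}\R^m)$ we define
$$
\V(\mu):=\langle\{V\}(\theta,\eta),\mu\rangle\,,\qquad
V_\mu(x,\vt):=\int[V(\theta+\vt)-V(\theta)]\,d\mu^x(\xi,\theta)\,.
$$
For measures $p,z$ we set $\V(z):=\V(\delta_{(p,z)})$ and $\HH(p,z):=\langle H,\delta_{(p,z)}\rangle$. For a system $\mu$ we set
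$$
\HH(\mu_{st}):=\langle H(\xi_2-\xi_1,\theta_2-\theta_1),\mu_{st}\rangle\,,\qquad
\D_H(\mu;0,T):=\sup\sum_i\HH(\mu_{s_{i-1}s_i})\,,
$$
the supremum being over the finite partitions of $[0,T]$.

\medskip\noindent{\bf The residual elastic domain.}
This is the set
$$
\Kr:=\{\sigma\in\MD:\ \sigma:\xi\le H(\xi,\vt)+V^\infty(\vt)\ \text{ for all }(\xi,\vt)\in\MD{\times}\R^m\}\,.
$$
It is a compact convex neighbourhood of the origin in $\MD$. We denote its support function by $h$, and we say that $\Kr$ is {\it of Tresca type\/} if
\begin{equation}\label{Tresca}
\Kr=\{\sigma\in\MD:\ \sigma:\xi\le h(\xi)\ \text{ for all }\xi\in\Lambda_D\}\,.
\end{equation}

\medskip\noindent{\bf The hypotheses of \cite{DDMM}.}
That paper assumes that $n=2$, $\partial\Om\in C^2$, $\Gamma_0$ has finitely many components, $\C$ leaves $\MD$ invariant, and that the following two conditions hold. We impose them only where stated.
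\begin{itemize}
\item[(HK)] $m=1$, $K$ is strictly convex with $C^1$ boundary, and $(\sigma,\zeta)\in K$ implies $(0,\zeta)\in K$ and $(\sigma,-\zeta)\in K$.
\item[(HV)] $V\in C^2(\R)$, $-M_V\le V''\le0$, $V^\infty=-b_V|\cdot|$, and $|V'|<b_V$, where $0<b_V<a_K:=\max\{\zeta:(0,\zeta)\in K\}$.
\end{itemize}
If (HK) holds and $V^\infty=-b|\cdot|$ with $0<b<a_K$, then $(0,\pm b)$ are interior points of $K$, so \eqref{coerc} holds. In this case $\Kr=\{\sigma:(\sigma,b)\in K\}$, which is the section $\zeta=0$ of the set $K_{\rm eff}$ of \cite{DDMM}. By strict convexity $\Kr{\times}\{0\}\subset{\rm int}\,K$.

\section{Analysis of the incremental problems}

\subsection{Consequences of stability}
Let $e\in L^2(\Om;\Ms)$, $\mu\in GY(\ol\Om;\MD{\times}\R^m)$, and $\e\ge0$. We call $(e,\mu)$ {\it $\e$-stable\/} if
\begin{equation}\label{stab}
\langle\C e,\tilde e\rangle+\QQ(\tilde e)+\HH(\tilde p,\tilde z)+\int_\Om V_\mu(x,\tilde z(x))\,dx\ge-\e
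\end{equation}
for all $(\tilde u,\tilde e,\tilde p)\in A_{reg}(0)$ and $\tilde z\in L^1(\Om;\R^m)$. If $\e=0$ we call it {\it stable\/}; this is the global stability condition of \cite{DDMM}. The left-hand side of \eqref{stab} is sequentially continuous under weak convergence of $e$ and weak$^*$ convergence of $\mu$. This is clear for continuous $\tilde z$, and follows in general because $V$ is Lipschitz.

Fix $R$ with $H(\xi,0)\le R|\xi|$. Let $\Sigma$ be the convex set of all $\tau\in L^2(\Om;\Ms)$ such that $|\tau_D|\le R$ a.e.\ and
\begin{equation}\label{dual}
\langle\tau,\tilde e\rangle+\langle\tau_D,\tilde p\rangle=0\qquad\text{for all }(\tilde u,\tilde e,\tilde p)\in A_{reg}(0)\,.
\end{equation}

\begin{lemma}\label{sigma}
If $(e,\mu)$ is $\e$-stable, there is $\tau\in\Sigma$ with $\|\tau-\C e\|_2^2\le C\e$. Every $\tau\in\Sigma$ satisfies ${\rm div}\,\tau=0$ and $\|\tau\|_4\le C(1+\|\tau\|_2)$.
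\end{lemma}

\begin{proof}
The function $\Phi(\tilde e):=\inf\{R\|\tilde p\|_1:(\tilde u,\tilde e,\tilde p)\in A_{reg}(0)\}\in[0,+\infty]$ is sublinear on $L^2$. By \eqref{stab} with $\tilde z=0$, it lies above the continuous concave function $-\langle\C e,\cdot\rangle-\QQ-\e$. The Hahn--Banach theorem gives an affine function $a-\langle\tau,\cdot\rangle$ between the two. Since $a\le\Phi(0)=0$, we have $\langle\tau-\C e,\tilde e\rangle-\QQ(\tilde e)\le\e$ for all $\tilde e$, which gives the first estimate.

By homogeneity $-\langle\tau,\tilde e\rangle\le R\|\tilde p\|_1$ on $A_{reg}(0)$. Testing with $(0,-\tilde p,\tilde p)$, $\tilde p\in L^2$, we find $|\tau_D|\le R$. Given $(\tilde u,\tilde e,\tilde p)\in A_{reg}(0)$, we test with $\pm(\tilde u,\tilde e+\tilde p1_{\{|\tilde p|\le j\}},\tilde p1_{\{|\tilde p|>j\}})$ and let $j\to\infty$. This proves \eqref{dual}.

Clearly \eqref{dual} implies ${\rm div}\,\tau=0$. The last estimate is standard (cf.\ \cite{FG}). Every $g\in C_c^\infty(\Om)$ with integral zero is the divergence of some $\varphi\in C_c^\infty(\Om;\R^n)$ with $\|\nabla\varphi\|_{4/3}\le C\|g\|_{4/3}$; see \cite[Section~III.3]{Gal}. Hence $\langle{\rm tr}\,\tau,g\rangle=-n\langle\tau_D,E\varphi\rangle\le C\|g\|_{4/3}$, and ${\rm tr}\,\tau$ minus its mean is bounded in $L^4$.
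\end{proof}

\begin{lemma}\label{local}
Let $(e,\mu)$ be stable and $\sigma:=\C e$. For all $\gamma\in\Lambda$, $\xi\in\MD$, and $\vt\in\R^m$,
\begin{equation}\label{loc}
\sigma(x):\xi\le Q(\gamma-\xi)+H(\xi,\vt)+V_\mu(x,\vt)\qquad\text{for a.e.\ }x\in\Om\,.
\end{equation}
If $\Kr$ is of Tresca type, then $\sigma_D\in\Kr$ a.e.\ in $\Om$.
\end{lemma}

\begin{proof}
We use the following lamination. Let $U\subset\Om$ be open, $\gamma=a\odot b$ with $b\ne0$, and $0<\lambda<1$. Put $U_j:=\{x\in U: jb\cdot x\in(0,\lambda)+\mathbb Z\}$. Let $s$ be a primitive of $1_{(0,\lambda)+\mathbb Z}-\lambda$, and let $\varphi_j\in C_c^\infty(U;[0,1])$ satisfy $\varphi_j\to1_U$ and $|\nabla\varphi_j|\le\sqrt j$. With $\phi_j:=j^{-1}s(jb\cdot x)\varphi_j\,a$ we have
\begin{equation}\label{lam}
1_{U_j}\wto\lambda1_U\ \text{ weakly$^*$ in }L^\infty\,,\qquad E\phi_j-(1_{U_j}-\lambda1_U)\gamma\to0\ \text{ in }L^2\,.
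\end{equation}

A {\it splitting\/} of $\xi\in\MD$ is a family $(\lambda_i,\xi_i)$ obtained from $(1,\xi)$ in finitely many steps. Each step replaces one pair $(\lambda',\xi')$ by $(\lambda\lambda',\xi'+(1-\lambda)\gamma)$ and $((1-\lambda)\lambda',\xi'-\lambda\gamma)$, where $\gamma\in\Lambda_D$ and $0<\lambda<1$. A {\it cost\/} of $\xi$ is a function
$$
\psi(x)=\sum_i\lambda_i[H(\xi_i,\vt_i)+V_\mu(x,\vt_i)]\,,
$$
where $(\lambda_i,\xi_i)$ is a splitting of $\xi$ and $\vt_i\in\R^m$.

Suppose that $(\tilde u,\tilde e,\tilde p)\in A_{reg}(0)$, that $\tilde p=\sum_l\xi^l1_{U^l}$ with finitely many disjoint open sets $U^l$, and that $\psi^l$ is a cost of $\xi^l$. We claim that
\begin{equation}\label{cost}
\langle\sigma,\tilde e\rangle+\QQ(\tilde e)+\sum_l\int_{U^l}\psi^l\,dx\ge0\,.
\end{equation}
We argue by induction on the total number of steps in the splittings. If there is none, this is \eqref{stab}. Otherwise let $(\gamma,\lambda)$ describe the first step for $\xi^1$, say, and use \eqref{lam} with $U=U^1$. Apply the inductive hypothesis to the displacement $\tilde u+\phi_j$ and the plastic strain $\tilde p+(1_{U_j}-\lambda1_U)\gamma$, assigning the two branches of the splitting to the two families of open layers in $U$. The elastic strains converge strongly to $\tilde e$, and \eqref{cost} follows as $j\to\infty$.

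Now let $\gamma\in\Lambda$ and let $\psi$ be a cost of $\xi$. We apply \eqref{cost} to $\tilde u=\phi_j$ and $\tilde p=\xi1_{U_j}$. Letting $j\to\infty$ and dividing by $\lambda$, we get
$$
\int_U[-\sigma:\xi+Q(\gamma-\xi-\lambda\gamma)+\lambda(1-\lambda)Q(\gamma)+\psi]\,dx\ge0\,.
$$
Let $\lambda\to0$. Since $U$ is arbitrary, $\sigma:\xi\le Q(\gamma-\xi)+\psi$ a.e., which includes \eqref{loc}.

For $\xi\in\Lambda_D$ we take $\gamma=\xi$ and multiply $\xi$, $\xi_i$, $\vt_i$ by an integer $t\to\infty$. By dominated convergence $V_\mu(x,t\vt)/t\to V^\infty(\vt)$. Hence $\sigma:\xi\le g(\xi)$ a.e., where $g$ is defined on $\MD$ as the infimum of $\sum_i\lambda_i[H(\xi_i,\vt_i)+V^\infty(\vt_i)]$ over all splittings and all $\vt_i$. The function $g$ is finite, nonnegative, positively one-homogeneous, and convex along $\Lambda_D$. Each linear function below $g$ is represented by an element of $\Kr$. So (KK) gives $g\le h$ on $\Lambda_D$. Using a countable dense subset of $\Lambda_D$, we conclude that $\sigma_D(x)$ belongs to the right-hand side of \eqref{Tresca} for a.e.\ $x$.
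\end{proof}

\subsection{A lower bound for an incompatible plastic strain}
This subsection is needed only for the non-existence results. We call a unit matrix $N\in\MD\setminus\Lambda$ {\it nondegenerate\/} for $\C$ if there are $\gamma\in\Lambda$ and $\kappa\in(0,1]$ such that
\begin{equation}\label{nondeg}
Q(\xi-N)\ge Q(\gamma-N)+\kappa\,Q(\xi-\gamma)\qquad\text{for all }\xi\in\Lambda\,.
\end{equation}
We then put $d:=\gamma-N$ and $q:=Q(d)>0$. Since $\gamma$ is a nearest point to $N$ in the symmetric spanning cone $\Lambda$,
\begin{equation}\label{orth}
\gamma\ne0\,,\qquad\C d:\gamma=0\,,\qquad\C d:N=-2q\,.
\end{equation}

\begin{remark}\label{near}
Every unit $N\in\MD\setminus\Lambda$ close enough to a given unit $\xi_0\in\Lambda_D$ is nondegenerate, and $q\to0$ as $N\to\xi_0$. Indeed, near $\xi_0$ the cone $\Lambda$ coincides with the smooth manifold of symmetric matrices of rank two. If $\gamma$ minimizes $Q(\cdot-N)$ on $\Lambda$, then $\gamma$ is close to $\xi_0$ and $\C d$ is normal to $\Lambda$ at $\gamma$. Thus $|\C d:(\xi-\gamma)|\le C|d|\,|\xi-\gamma|^2$ for all $\xi\in\Lambda$. As $Q(\xi-N)-Q(d)=Q(\xi-\gamma)+\C d:(\xi-\gamma)$, we get \eqref{nondeg} with $\kappa=\frac12$ when $|d|$ is small.
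\end{remark}

Let $\pi(\xi):=|\xi|-\xi:N$ and $\omega(s):=\min\{s,s^2\}$. For a measurable $\chi\colon\Om\to\{0,1\}$ define
\begin{align*}
J(e,p,\chi)&:=\int_\Om\big[Q(e)+\C d:p+q\chi+3q(1-\chi)|p|+L\pi(p)\big]\,dx\,,\\
D(e,p,\chi)&:=\int_\Om\big[|e-\chi d|^2+\chi\,\omega(|p-N|)+(1-\chi)|p|\big]\,dx\,.
\end{align*}
Thus $D$ measures the distance of $(e,p)$ from the two states $(0,0)$ and $(d,N)$.

\begin{lemma}\label{key}
Let $N$ be nondegenerate. There are positive constants $L$, $c_1$, $C$, depending only on $\C$ and $N$, with the following property. If $0\le\lambda\le1$, $u-\lambda\gamma x\in C_c^\infty(\Om;\R^n)$, and $Eu=e+p$ with $p\in L^\infty(\Om;\MD)$, then for every $\chi$
\begin{equation}\label{JD}
J(e,p,\chi)\ge c_1D(e,p,\chi)\,,\qquad-\int_\Om\chi\,\C d:Eu\,dx\le C\,D(e,p,\chi)\,.
\end{equation}
\end{lemma}

\begin{proof}
Outside $\Om$ we set $e:=\lambda d$, $p:=\lambda N$, and $\chi:=\lambda$. Integrals without a domain are over $\R^n$. Let $\rho:=|p|$, $y:=p-\rho N$, and $P:=\int\pi(p)$. With $\phi:=u-\lambda\gamma x$, extended by zero, we have
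\begin{equation}\label{Ephi}
|y|^2=2\rho\,\pi(p)\,,\qquad E\phi=(e-\lambda d)+y+(\rho-\lambda)N\,.
\end{equation}

{\it Step 1: a multiplier.} For $k\in\R^n\setminus\{0\}$ let $\gamma_k$ be the $Q$-orthogonal projection of $N$ onto $\{a\odot k:a\in\R^n\}$, and let $d_k:=\gamma_k-N\ne0$. Let $S$ be the multiplier, from matrix fields to scalar fields, with the real even symbol
$$
s(k)\xi:=\frac{\C d_k:\xi}{2Q(d_k)}\,.
$$
We have $s(k)(a\odot k)=0$ and $s(k)N=-1$. Therefore \eqref{Ephi} gives
\begin{equation}\label{rhoS}
\rho-\lambda=S(e-\lambda d+y)\,.
\end{equation}
If $t=s(k)\xi$, then \eqref{nondeg} yields
\begin{align*}
Q(\xi)=t^2Q(d_k)+Q(\xi-td_k)&\ge qt^2+\kappa Q(td_k-td)+Q(\xi-td_k)\\
&\ge qt^2+\tfrac\kappa2Q(\xi-td)\,.
\end{align*}
By Plancherel's theorem, every $g\in L^2(\R^n;\Ms)$ satisfies
\begin{equation}\label{Planch}
\int Q(g)\ge q\int(Sg)^2+\frac\kappa2\int Q(g-(Sg)d)\,.
\end{equation}

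{\it Step 2: the large values of $p$.} We apply (CZ) to $y1_{\{\rho>2\}}=y_g+y_b$ and call $M$ the $L^1$ norm of this function. Put
$$
\beta:=Sy_b\,,\quad\bar\rho:=\rho-\beta\,,\quad\bar y:=y-y_b=y1_{\{\rho\le2\}}+y_g\,,\quad\bar e:=e+\bar y\,.
$$
By \eqref{rhoS} we have $\bar\rho-\lambda=S(\bar e-\lambda d)$. Consider the finite quantity
$$
Z:=\int|\bar e-\bar\rho d|^2+\int(\bar\rho-\chi)^2+\int_\Om(1-\chi)\rho\,.
$$
Call a term {\it negligible\/} if, for every $\e>0$, it is at most $\e Z+C_\e P$, where $C_\e$ depends only on $\e$, $\C$, and $N$.

Since $\rho\ge0$, the negative part of $\beta$ satisfies $\beta^-\le1+|\bar\rho-\chi|$. We use this bound on the set $B$ of (CZ). As $\int\beta=0$, we get
\begin{equation}\label{beta}
\|\beta\|_1=2\int\beta^-\le CM+2|B|+2\sqrt{|B|Z}\le C(M+\sqrt{MZ})\,.
\end{equation}
The inequality $\omega(s+t)\le4s^2+2t$ now gives
\begin{equation}\label{omega}
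\int\omega(|\rho-\chi|)\le4Z+2\|\beta\|_1\le C(Z+M)\,.
\end{equation}
On $\{\rho>2\}$ we have $\rho\le2\omega(|\rho-\chi|)$. By \eqref{Ephi} and the Cauchy--Schwarz inequality,
$$
M^2\le2P\int_{\{\rho>2\}}\rho\le CP(Z+M)\,.
$$
Hence $M\le C(P+\sqrt{PZ})$ is negligible, and so is $\|\beta\|_1$ by \eqref{beta}. The same is true of
$$
\|\bar y\|_2^2\le8P+2^{n+1}M\qquad\text{and}\qquad\int(1-\chi)|\bar y|\le\sqrt{2PZ}+M\,.
$$
Writing $\bar e-d=(\bar e-\bar\rho d)+(\bar\rho-\chi)d-(1-\chi)d$, we conclude that $\int|\bar e-d|\,|\bar y|$ is negligible too.

{\it Step 3: the lower bound.} From $\int\C d:E\phi=0$, \eqref{orth}, and \eqref{Ephi} we obtain
\begin{align*}
\int_\Om[Q(e)+\C d:p]={}&\int\big[Q(e-\lambda d)+(1-\lambda)\big(\C d:y-2q(\rho-\lambda)\big)\big]\\
&+q(\lambda^2-2\lambda)|\Om|\,.
\end{align*}
On the right we may replace $y$ and $\rho$ by $\bar y$ and $\bar\rho$, because $y_b$ and $\beta$ have integral zero. By convexity,
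$$
Q(e-\lambda d)+(1-\lambda)\C d:\bar y\ge Q(\bar e-\lambda d)-\C(\bar e-d):\bar y\,.
$$
We apply \eqref{Planch} to $g=\bar e-\lambda d$ and use the identity, valid both inside and outside $\Om$,
\begin{multline*}
(\bar\rho-\lambda)^2-2(1-\lambda)(\bar\rho-\lambda)+1_\Om\big[\lambda^2-2\lambda+\chi+3(1-\chi)\rho\big]\\
=(\bar\rho-\chi)^2+1_\Om(1-\chi)\rho+2(1-\chi)\beta\,.
\end{multline*}
For some $c>0$ depending only on $\C$ and $N$, this gives
$$
J\ge cZ+LP-2q\|\beta\|_1-C\int|\bar e-d|\,|\bar y|\,.
$$
By Step 2 we can fix $L$ so large that $J\ge\frac c2(Z+P)$.

{\it Step 4: conclusion.} We have $\|e-\chi d\|_2^2\le C(Z+\|\bar y\|_2^2)$. Moreover $\omega(|p-N|)\le3\omega(|\rho-1|)+8\pi(p)$, as is seen by treating $\rho\le2$ and $\rho>2$ separately. By \eqref{omega} and Step 2 we get $D\le C(Z+P)$, which proves the first inequality in \eqref{JD}. For the second we write
$$
0\le J=\int_\Om\big[\chi\,\C d:Eu+Q(e-\chi d)+(1-\chi)(\C d:p+3q|p|)+L\pi(p)\big]\,.
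$$
It remains to note that $\pi(\xi)\le2|\xi|$ and $\pi(\xi)\le C\omega(|\xi-N|)$. The latter holds because $\pi$ is Lipschitz and vanishes to second order at $N$.
\end{proof}

\section{Globally stable quasistatic evolutions}

\subsection{Definitions and main results}
Let $w\in AC_{loc}([0,+\infty);H^1(\Om;\R^n))$. The next definition is that of \cite[Definitions~4.1 and~4.5]{DDMM}, written for general $n$ and $m$.

\begin{definition}\label{def1}
A {\it globally stable quasistatic evolution of Young measures\/} is a triple $(u,e,\mu)$, where $u(t)\in BD(\Om)$, $e(t)\in L^2(\Om;\Ms)$, and $\mu$ is a system with values in $\MD{\times}\R^m$, all weakly$^*$ left-continuous on $[0,+\infty)$, with the following properties.
\begin{itemize}
\item[(ev0)] {\it Admissibility.} For all $t_1<\dots<t_l$ there are $(u^i_k,e^i_k,p^i_k)\in A(w(t_i))$ and $z^i_k\in M_b(\ol\Om;\R^m)$ such that $u^i_k\wto u(t_i)$ weakly$^*$ in $BD(\Om)$ and
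\begin{equation}\label{adm}
e^i_k\to e(t_i)\ \text{ strongly in }L^2\,,\qquad\delta_{(p^i_k,z^i_k)_{i\le l}}\wto\mu_{t_1\dots t_l}\,.
\end{equation}
\item[(ev1)] {\it Global stability.} The pair $(e(t),\mu_t)$ is stable for every $t\ge0$.
\item[(ev2)] {\it Energy balance.} With $\E(t):=\QQ(e(t))$ and $\sigma(t):=\C e(t)$, for every $T>0$
$$
\E(T)+\D_H(\mu;0,T)+\V(\mu_T)=\E(0)+\V(\mu_0)+W(T)\,,
$$
where $W(T):=\int_0^T\langle\sigma(t),E\dot w(t)\rangle\,dt$. In particular $\mu$ has finite variation on $[0,T]$.
\end{itemize}
\end{definition}

\begin{definition}\label{def2}
An {\it evolution with elastic microstructure\/} is a weakly$^*$ left-continuous pair $(u,\nu)$, where $\nu$ is a system with values in $\Ms{\times}\MD{\times}\R^m$, which satisfies (ev0)--(ev2) with the following changes. Instead of \eqref{adm} we require that $|e_k^i|^2$ be equi-integrable and that $\delta_{(e^i_k,p^i_k,z^i_k)_{i\le l}}\wto\nu_{t_1\dots t_l}$. The system $\mu$ is the projection of $\nu$ onto $\MD{\times}\R^m$, and
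$$
e(t)(x):=\int\epsilon\,d\nu_t^x(\epsilon,\xi,\theta)\,,\qquad\E(t):=\int_\Om\int Q(\epsilon)\,d\nu_t^x(\epsilon,\xi,\theta)\,dx\,.
$$
\end{definition}

\begin{theorem}\label{exist}
Let $n\ge2$, $(u_0,e_0,p_0)\in A(w(0))$, and $z_0\in M_b(\ol\Om;\R^m)$. Assume that $(e_0,\delta_{(p_0,z_0)})$ is stable.
\begin{itemize}
\item[(a)] There is an evolution with elastic microstructure such that $u(0)=u_0$ and $\nu_0=\delta_{(e_0,p_0,z_0)}$.
\item[(b)] If $\Kr$ is of Tresca type, there is an evolution in the sense of Definition~\ref{def1} such that $u(0)=u_0$, $e(0)=e_0$, and $\mu_0=\delta_{(p_0,z_0)}$.
\end{itemize}
\end{theorem}

Since \eqref{Tresca} always holds for $n=2$, part (b) contains \cite[Theorem~4.6]{DDMM}.

We say that {\it existence fails\/} for $(K,V,\C)$ if there are $\theta_0\in\R^m$ and a continuous piecewise affine path $F\colon[0,+\infty)\to\Ms$, with $F(0)=0$, such that the following holds. For every bounded convex domain $\Om$, with $\Gamma_0=\partial\Om$ and $w(t,x)=F(t)x$, there is no evolution in the sense of Definition~\ref{def1} with
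$$
u(0)=0\,,\qquad e(0)=0\,,\qquad\mu_0=\delta_{(0,\theta_0)}\,.
$$
This initial state is stable by \eqref{coerc} and \eqref{conc}.

\begin{theorem}\label{nec}
Let $K$ and a concave, positively one-homogeneous function $V^\infty$ satisfy \eqref{coerc}. Assume that for some $\zeta_0\in\R^m$
\begin{equation}\label{soft}
V^\infty(\vt)\le-\zeta_0\cdot\vt\ \text{ for all }\vt\,,\qquad\Kr{\times}\{\zeta_0\}\subset{\rm int}\,K\,.
\end{equation}
If $\Kr$ is not of Tresca type, then for every $\C$ in a dense set of elasticity tensors there is a concave Lipschitz $V$, with recession function $V^\infty$, such that existence fails for $(K,V,\C)$.
\end{theorem}

Thus, under \eqref{soft}, evolutions in the sense of Definition~\ref{def1} exist for all $\C$, all $V$ with recession function $V^\infty$, and all stable data if and only if $\Kr$ is of Tresca type. Condition \eqref{soft} says that the material does soften: some elastic domain contains $\Kr$ in its interior. It excludes perfect plasticity, and it holds with $\zeta_0=0$ under (HK) and (HV).

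\begin{theorem}\label{fail}
Let $n\ge3$, let $K$ satisfy {\rm(HK)}, let $\C$ be any elasticity tensor, and let $M_V>0$. Then there is an even function $V$, satisfying {\rm(HV)} with this constant $M_V$, such that existence fails for $(K,V,\C)$.
\end{theorem}

\subsection{The incremental problems and the energy estimates}
Fix $k\in\mathbb N$. Let $Y^0_k:=(u_0,e_0,p_0,z_0)$ and $\tilde w^i_k:=w(\frac ik)-w(\frac{i-1}k)$. We define $Y^i_k=(u^i_k,e^i_k,p^i_k,z^i_k):=Y^{i-1}_k+(\tilde u^i_k,\tilde e^i_k,\tilde p^i_k,\tilde z^i_k)$, where the increment minimizes
$$
\QQ(e^{i-1}_k+\tilde e)+\HH(\tilde p,\tilde z)+\V(z^{i-1}_k+\tilde z)
$$
on $A_{reg}(\tilde w^i_k){\times}L^1(\Om;\R^m)$ up to an error $k^{-2}$. The infimum is finite by \eqref{coerc} and \eqref{conc}. For $\frac ik\le t<\frac{i+1}k$ we put $[t]_k:=\frac ik$, $Y_k(t):=Y^i_k$, $w_k(t):=w(\frac ik)$, and
$$
\D_k(t):=\sum_{j=1}^i\HH(\tilde p^j_k,\tilde z^j_k)\,,\qquad v_k(t):=\sum_{j=1}^i\big(\|\tilde p^j_k\|_1+\|\tilde z^j_k\|_1\big)\,.
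$$
By the subadditivity of $H$, and by hypothesis for $i=0$,
\begin{equation}\label{kstab}
(e_k(t),\delta_{(p_k(t),z_k(t))})\ \text{ is $k^{-2}$-stable for every }t\ge0\,.
\end{equation}

\begin{lemma}\label{estim}
Let $T>0$. There are $\e_k\to0$ and $C_T$ such that for $s,t\in[0,T]$
\begin{gather}
\QQ(e_k(t))+\D_k(t)+\V(z_k(t))\le\QQ(e_0)+\V(z_0)+\int_0^{[t]_k}\!\langle\C e_k,E\dot w\rangle\,dr+\e_k\,,\label{upper}\\
\|Y_k(t)-Y_k(s)\|^2\le C_T\big(|v_k(t)-v_k(s)|+\|w_k(t)-w_k(s)\|_{H^1}+k^{-2}\big)\,,\label{modk}
\end{gather}
where $\|\cdot\|$ is the norm of $BD{\times}L^2{\times}M_b{\times}M_b$. Moreover $\|Y_k(t)\|+v_k(t)\le C_T$, and for all $t_k\in[0,T]$ the sequence $|e_k(t_k)|^2$ is equi-integrable.
\end{lemma}

\begin{proof}
Compare the $i$-th increment with $(\tilde w^i_k,E\tilde w^i_k,0,0)$ and sum over $i$. This gives \eqref{upper} with $\e_k:=T/k+\sum_{i\le kT}\QQ(E\tilde w^i_k)$, which tends to zero by the absolute continuity of $w$. By \eqref{coerc} and \eqref{conc} we have $\D_k(t)+\V(z_k(t))-\V(z_0)\ge c_0v_k(t)$. Hence \eqref{upper} bounds first $\sup_{t\le T}\|e_k(t)\|_2$ and then $v_k(T)$.

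By \eqref{kstab} and Lemma~\ref{sigma} there are $\tau_k(t)\in\Sigma$, bounded in $L^4$, with $\|\tau_k(t)-\C e_k(t)\|_2\le C/k$. This proves the equi-integrability. Let $\Delta$ denote the increment between $s$ and $t$. The triple $(\Delta u_k-\Delta w_k,\Delta e_k-E\Delta w_k,\Delta p_k)$ belongs to $A_{reg}(0)$, so \eqref{dual} gives $\langle\Delta\tau_k,\Delta e_k-E\Delta w_k\rangle\le2R\|\Delta p_k\|_1$. Therefore
$$
\|\Delta e_k\|_2^2\le C\big(\|\Delta p_k\|_1+\|\Delta w_k\|_{H^1}^2+k^{-2}\big)\,.
$$
Together with the inequality $\|u\|_1\le C\|Eu\|_1$ on $A_{reg}(0)$, this yields \eqref{modk} and the bound on $Y_k(t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{exist}}
By Helly's theorem we may assume that $v_k$ converges pointwise to a nondecreasing function $v$. Let $v^-(t):=v(t-)$ for $t>0$ and $v^-(0):=0$. For each $t$ a diagonal argument gives $t_k\in[0,t]$ with $t_k\to t$ and $v_k(t_k)\to v^-(t)$. We take $t_k=t$ when $v(t)=v^-(t)$. Define
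$$
\bar Y_k(t)=(\bar u_k,\bar e_k,\bar p_k,\bar z_k)(t):=Y_k(t_k)+\big(w(t)-w_k(t_k),Ew(t)-Ew_k(t_k),0,0\big)\,.
$$
The correction tends to zero in norm, and $(\bar u_k,\bar e_k,\bar p_k)(t)\in A(w(t))$. For $s,t\le T$ we deduce from \eqref{modk} that
\begin{equation}\label{mod}
\limsup_{k\to\infty}\|\bar Y_k(t)-\bar Y_k(s)\|^2\le C_T\big(|v^-(t)-v^-(s)|+\|w(t)-w(s)\|_{H^1}\big)\,.
\end{equation}

Fix a countable dense set of times containing the discontinuities of $v^-$. Along a subsequence,
$$
\bar u_k(t)\wto u(t)\,,\qquad\delta_{(\bar e_k(s_i),\bar p_k(s_i),\bar z_k(s_i))_{i\le l}}\wto\nu_{s_1\dots s_l}
$$
for all $t$ and $s_1<\dots<s_l$ in this set. Testing with Lipschitz functions and using \eqref{mod}, we see that the limits exist for all times and are left-continuous. By Lemma~\ref{estim} the pair $(u,\nu)$ is admissible in the sense of Definition~\ref{def2}, and
\begin{equation}\label{elim}
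\bar e_k(t)\wto e(t)\ \text{ weakly in }L^2\,,\qquad\QQ(\bar e_k(t))\to\E(t)\,.
\end{equation}
The initial conditions hold by construction, and (ev1) follows from \eqref{kstab}.

For all but countably many $t$ we have $e_k(t)\wto e(t)$, so the integral in \eqref{upper} converges by dominated convergence. For every partition $(s_i)$ of $[0,T]$, subadditivity gives $\sum_i\HH(\mu_{s_{i-1}s_i})\le\liminf_k\D_k(T_k)$. Thus \eqref{upper} at time $T_k$ yields the inequality $\le$ in (ev2).

Let $s<t$, and let $\Delta$ again denote the increment between $s$ and $t$. Then
\begin{equation}\label{test}
(\Delta\bar u_k-\Delta w,\Delta\bar e_k-E\Delta w,\Delta\bar p_k)\in A_{reg}(0)\,,\qquad\Delta\bar z_k\in L^1(\Om;\R^m)\,.
\end{equation}
We use these functions as a test in \eqref{kstab} at time $s_k$ and pass to the limit:
\begin{equation}\label{two1}
\Delta\E+\HH(\mu_{st})+\V(\mu_t)-\V(\mu_s)\ge\langle\sigma(t),E\Delta w\rangle-\QQ(E\Delta w)\,.
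\end{equation}
We sum \eqref{two1} over partitions of $[0,T]$ whose mesh tends to zero. By \eqref{mod} the function $\sigma$ is locally bounded and continuous in $L^2$ outside a countable set, so the sums of the right-hand sides tend to $W(T)$. This proves the inequality $\ge$ in (ev2), and hence (a).

Assume now that $\Kr$ is of Tresca type, and let $\tau:=\frac12(\sigma(s)+\sigma(t))$. By (ev1) and Lemmas~\ref{sigma} and~\ref{local}, $\tau\in\Sigma$ and $\tau_D\in\Kr$ a.e. Using \eqref{conc}, \eqref{dual}, and \eqref{test}, we get
$$
\HH(\Delta\bar p_k,\Delta\bar z_k)+\V(\bar z_k(t))-\V(\bar z_k(s))\ge\langle\tau_D,\Delta\bar p_k\rangle=\langle\tau,E\Delta w-\Delta\bar e_k\rangle\,.
$$
Since $\langle\tau,\Delta e\rangle=\QQ(e(t))-\QQ(e(s))$, in the limit we find
$$
\QQ(e(t))-\QQ(e(s))+\HH(\mu_{st})+\V(\mu_t)-\V(\mu_s)\ge\langle\tau,E\Delta w\rangle\,.
$$
Summing as before and comparing with (ev2), we obtain $\QQ(e(T))\ge\E(T)$. By \eqref{elim} this implies that $\bar e_k(T)\to e(T)$ strongly and that $\E(T)=\QQ(e(T))$ for every $T$. So $(u,e,\mu)$ satisfies Definition~\ref{def1}, and (b) is proved. \qed

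\subsection{A criterion for non-existence}

\begin{proposition}\label{crit}
Let $N$ be nondegenerate, and let $L$, $c_1$ be as in Lemma~\ref{key}. Assume that there are $\sigma_1\in\MD$, $\theta_0,\vt_1\in\R^m$, and $\delta,c_2>0$ such that the function
$$
f(\xi,\vt):=\delta^{-2}\big[H(\delta\xi,\delta\vt)+V(\theta_0+\delta\vt)-V(\theta_0)-\delta\sigma_1:\xi\big]
$$
satisfies $f(N,\vt_1)\le q$ and, for all $(\xi,\vt)$,
\begin{equation}\label{f}
f(\xi,\vt)\ge L\pi(\xi)+\min\big\{3q|\xi|+c_2|\vt|\,,\ q-\tfrac{c_1}2\,\omega(|\xi-N|)\big\}\,.
\end{equation}
Then existence fails for $(K,V,\C)$.
\end{proposition}

\begin{proof}
Let $\sigma_*:=\sigma_1-\delta\,\C d$ and $e_*:=\C^{-1}\sigma_*$. We choose
$$
F(t):=te_*\ \text{ for }t\le1\,,\qquad F(t):=e_*+(t-1)\delta\gamma\ \text{ for }t\ge1\,,
$$
and suppose that an evolution $(u,e,\mu)$ exists. In this proof integrals without a domain are over $\Om$. Put
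$$
\mathcal G(e,p,z):=\int\big[Q(e)+H(p,z-\theta_0)+V(z)-V(\theta_0)\big]\,.
$$

{\it Step 1: smooth approximations.} For each $t>0$ there are $u_j,e_j,p_j,z_j$, smooth on $\ol\Om$, with $Eu_j=e_j+p_j$, ${\rm tr}\,p_j=0$, $u_j-w(t)\in C_c^\infty(\Om;\R^n)$, and
\begin{equation}\label{gen}
e_j\to e(t)\ \text{ in }L^2\,,\qquad\delta_{(p_j,z_j)}\wto\mu_t\,,\qquad\lim_j\mathcal G(e_j,p_j,z_j)\le W(t)\,.
\end{equation}
Indeed, take one term $(u_k,e_k,p_k,z_k)$ of the sequence in (ev0). Extend $u_k-w(t)$, $e_k-F(t)$, and $P:=(p_k,z_k-\theta_0)$ by zero outside $\ol\Om$. The additive decomposition then holds in $\R^n$. We contract these fields towards an interior point of the convex set $\Om$ and mollify them. Neither operation increases the functional $\int(\sqrt{1+|P|^2}-1)$, defined on measures in the usual way. By lower semicontinuity and Reshetnyak's theorem, the resulting smooth fields approximate $\delta_{(p_k,z_k)}$ weakly$^*$, and they approximate $e_k$ strongly. A diagonal argument gives the two convergences in \eqref{gen}.

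Since $\mu_0=\delta_{(0,\theta_0)}$ and $H$ is Lipschitz, compatibility gives
$$
\langle H(\xi,\theta-\eta\theta_0),\mu_t\rangle=\HH(\mu_{0t})\le\D_H(\mu;0,t)\,.
$$
The last assertion in \eqref{gen} therefore follows from (ev2).

{\it Step 2: the lower bound.} Let $0\le\lambda\le1$. Consider any smooth $(u,e,p,z)$ with $Eu=e+p$, ${\rm tr}\,p=0$, and $u-w(1+\lambda)\in C_c^\infty$. Write
$$
u=e_*x+\delta u'\,,\quad e=e_*+\delta e'\,,\quad p=\delta p'\,,\quad z=\theta_0+\delta z'\,,
$$
and set $\mathcal G_\lambda:=|\Om|(Q(e_*)+\lambda\delta\sigma_*:\gamma)$. Let $\chi$ be the indicator function of the set where, for $(\xi,\vt)=(p',z')$, the minimum in \eqref{f} is attained by the second term. Since $\int(e'+p')=\lambda|\Om|\gamma$, Lemma~\ref{key} gives
\begin{equation}\label{low}
\begin{aligned}
\delta^{-2}\big(\mathcal G(e,p,z)-\mathcal G_\lambda\big)&=\int\big[Q(e')+\C d:p'+f(p',z')\big]\\
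&\ge\frac{c_1}2D(e',p',\chi)+c_2\int(1-\chi)|z'|\,.
\end{aligned}
\end{equation}

{\it Step 3: the interval $[0,1]$.} Let $X_0(t):=W(t)-|\Om|Q(te_*)$. For $0<t<1$ take the sequence of Step 1 and put $\tilde e_j:=e_j-te_*$, so that $\int\tilde e_j=-\int p_j$. Apply \eqref{low} with $\lambda=0$ to the elastic strain $e_*+\tilde e_j$. This gives $\int\sigma_*:p_j\le\mathcal G(\tilde e_j,p_j,z_j)$. Hence
$$
\mathcal G(e_j,p_j,z_j)-|\Om|Q(te_*)=\mathcal G(\tilde e_j,p_j,z_j)-t\int\sigma_*:p_j\ge(1-t)c_0\|p_j\|_1\,.
$$
By \eqref{gen} we have $X_0\ge0$ and, for a.e.\ $t<1$,
$$
\dot X_0(t)=\int(\sigma(t)-t\sigma_*):e_*=-\lim_j\int\sigma_*:p_j\le\frac{C}{1-t}X_0(t)\,.
$$
As $X_0(0)=0$, Gronwall's lemma gives $X_0=0$ on $[0,1)$. By continuity $W(1)=\mathcal G_0$.

{\it Step 4: the interval $[1,2)$.} Let $\lambda:=t-1$ and $X(t):=\delta^{-2}(W(t)-\mathcal G_\lambda)$. Then $X(1)=0$ and $\dot X(t)=\int\tau:\gamma$ for a.e.\ $t$, where $\tau:=(\sigma(t)-\sigma_*)/\delta$. We shall prove that
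\begin{equation}\label{Gron}
(1-\lambda)\int\tau:\gamma\le CX(t)\,,
\end{equation}
with $C$ independent of $t$.

Fix $t$ and apply Step 2 to the sequence of Step 1. By \eqref{gen} and \eqref{low} we have $X(t)\ge0$. We write $O(X)$ for any sequence $a_j$ with $\limsup_j|a_j|\le CX(t)$. Since $\C e'_j\to\tau$ {\it strongly\/} in $L^2$, we have
\begin{equation}\label{OX}
D(e'_j,p'_j,\chi_j)+\int(1-\chi_j)|z'_j|+\int|\tau-\chi_j\C d|^2=O(X)\,.
\end{equation}
By Lemma~\ref{sigma}, ${\rm div}\,\tau=0$ and $|\tau_D|\le C$. Put
$$
r_j:=Eu'_j-\chi_j\gamma=(e'_j-\chi_jd)+(p'_j-\chi_jN)\,.
$$
The last term is trace free, and $ab\le a^2+C\omega(b)$ for $0\le a\le C$ and $b\ge0$. Therefore $\int(\tau-\chi_j\C d):r_j=O(X)$. Let $I_j:=\int\chi_j\C d:Eu'_j$, which equals $\int\chi_j\C d:r_j$ by \eqref{orth}. As ${\rm div}\,\tau=0$,
$$
\lambda\int\tau:\gamma=\int\tau:Eu'_j=\int\chi_j\tau:\gamma+I_j+O(X)\,.
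$$
On the other hand $\int\C d:Eu'_j=0$, so that
$$
I_j=-\int(1-\chi_j)\C d:(e'_j+p'_j)=-\int(1-\chi_j)\tau:d+O(X)\,.
$$
Recalling that $\gamma=N+d$, we arrive at
\begin{equation}\label{ident}
(1-\lambda)\int\tau:\gamma=\int(1-\chi_j)\tau:N-2I_j+O(X)\,.
\end{equation}
The second inequality in \eqref{JD} gives $-I_j\le O(X)$.

To estimate the integral on the right of \eqref{ident}, let
$$
\psi(x):=\int_{\MD\times\R^m}\min\{|\theta-\theta_0|,1\}\,d\mu_t^x(\xi,\theta)\,.
$$
This is the weak$^*$ limit in $L^\infty$ of $\min\{\delta|z'_j|,1\}$. The function $V(\cdot+\delta\vt_1)-V$ is bounded and Lipschitz. Hence \eqref{loc}, applied to $\delta\gamma$, $\delta N$, and $\delta\vt_1$, gives
$$
\delta\sigma(t):N\le\delta^2q+\delta^2f(N,\vt_1)+\delta\sigma_1:N+C\psi\le\delta\sigma_*:N+C\psi\,,
$$
where we used \eqref{orth}. Thus $\tau:N\le C\psi$ a.e.

Let $U:=\{|\tau|<\frac12|\C d|\}$. On $\Om\setminus U$ we have $(1-\chi_j)|\tau|\le C|\tau-\chi_j\C d|^2$, while on $U$ we have $\chi_j\le C|\tau-\chi_j\C d|^2$. By \eqref{OX},
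\begin{gather*}
\int(1-\chi_j)\tau:N\le C\int_U\psi+O(X)\,,\\
\int_U\psi\le\limsup_j\int_U\big[\chi_j+\delta(1-\chi_j)|z'_j|\big]\le CX(t)\,.
\end{gather*}
This proves \eqref{Gron}. By Gronwall's lemma $X=0$ on $[1,2)$.

{\it Step 5: the contradiction.} Take $t=\frac32$. By \eqref{OX}, $\chi_j$ converges in $L^2$ to a function $\chi$ with values in $\{0,1\}$, and $r_j\to0$ in $L^1$. Let $g:=(\chi-\frac12)1_\Om$. Then $g\gamma$ is the limit in $L^1(\R^n)$ of the symmetrized gradients of the compactly supported functions $u'_j-\frac12\gamma x$. If the Fourier transform of $g$ does not vanish at some $k\ne0$, it follows that $\gamma=a\odot k$ for some $a\in\R^n$. Since $\gamma\ne0$, this can happen only for $k$ in the union of two lines. Hence $g=0$ a.e., whereas $|g|=\frac12$ in $\Om$.
\end{proof}

\subsection{Proof of Theorems~\ref{nec} and~\ref{fail}}
Call $\sigma_1\in\partial\Kr$ a {\it contact point\/} if, for some $r>0$ and some unit $N\in\MD$, the ball with centre $\sigma_1-rN$ and radius $r$ is contained in $\Kr$. Contact points are dense in $\partial\Kr$, as one sees by taking the boundary points nearest to interior points. For a contact point we have
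\begin{equation}\label{G}
G(\xi,\vt):=H(\xi,\vt)+V^\infty(\vt)-\sigma_1:\xi\ge h(\xi)-\sigma_1:\xi\ge r\pi(\xi)\,.
\end{equation}
Since $\sigma_1$ is not interior to $\Kr$, the homogeneous function $G$ vanishes at some $(\xi,\vt)\ne0$. There $\xi\ne0$ by \eqref{coerc}, and $\pi(\xi)=0$ by \eqref{G}. So there is $\vt_1$ such that
\begin{equation}\label{G0}
G(N,\vt_1)=0\,,\qquad h(N)=\sigma_1:N\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{nec}]
The right-hand side of \eqref{Tresca} is a closed convex set strictly larger than $\Kr$. Its interior therefore meets $\partial\Kr$ and contains a contact point $\sigma_1$. By \eqref{G0} the corresponding $N$ does not belong to $\Lambda$.

We show that $N$ is nondegenerate for a dense set of tensors. Let $\C_0$ be any elasticity tensor, with quadratic form $Q_0$. Let $\gamma$ minimize $Q_0(\cdot-N)$ on $\Lambda$ and let $d:=\gamma-N$. Denote by $\xi^\perp$ the $Q_0$-orthogonal projection of $\xi$ onto the complement of $d$, and put $Q(\xi):=Q_0(\xi)+\e Q_0(\xi^\perp)$ with $\e>0$. For $\xi\in\Lambda$ write $\xi-\gamma=\alpha d+\xi'$, where $\xi':=(\xi-\gamma)^\perp$. Then
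$$
Q(\xi-N)-Q(d)=\big[\alpha(\alpha+2)Q_0(d)+Q_0(\xi')\big]+\e Q_0(\xi')\,.
$$
The bracket is nonnegative by the choice of $\gamma$. Hence the left-hand side is at least a positive multiple of $|\alpha(\alpha+2)|+|\xi'|^2$.

The point $\gamma-2d=N-d$ is not in $\Lambda$. Otherwise it would be another nearest point, hence $Q_0$-orthogonal to $d$, while $\C_0d:(\gamma-2d)=-4Q_0(d)\ne0$. As $\Lambda$ is closed, $(\alpha,\xi')$ stays away from $(-2,0)$. Thus $\alpha^2\le C(|\alpha(\alpha+2)|+|\xi'|^2)$, and \eqref{nondeg} holds for every $\e>0$.

Fix such a tensor. Let $\theta_0:=0$ and
$$
V(\theta):=\min\{-\zeta_0\cdot\theta\,,\ V^\infty(\theta)+\delta^2q\}\,.
$$
This function is concave and Lipschitz, and its recession function is $V^\infty$ by \eqref{soft}. Again by \eqref{soft}, there is $r_0>0$ with
$$
G_0(\xi,\vt):=H(\xi,\vt)-\sigma_1:\xi-\zeta_0\cdot\vt\ge r_0(|\xi|+|\vt|)\,.
$$
We have $f=\min\{G_0/\delta,\,G/\delta+q\}$. By \eqref{G} and \eqref{G0}, Proposition~\ref{crit} applies when $\delta$ is small.
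\end{proof}

\begin{proof}[Proof of Theorem~\ref{fail}]
Fix $b\in(0,a_K)$. In this proof $\Kr$, $h$, $G$, and $c_0$ refer to the recession function $-b|\cdot|$. Since $\Kr{\times}\{0\}\subset{\rm int}\,K$, there is $r_0>0$ with $H(\xi,\vt)\ge h(\xi)+r_0|\xi|$. Put $s:=r_0/(4b)$.

The boundary of $\Kr$ is of class $C^1$, so its Gauss map is continuous and onto. Hence the normals $N$ at contact points are dense in the unit sphere of $\MD$. As $n\ge3$, Remark~\ref{near} provides a contact point such that $N$ is nondegenerate and $M_0:=6q/s^2\le M_V$. We have
\begin{equation}\label{G2}
G(\xi,\vt)\ge r_0|\xi|-b|\vt|\,,\qquad G(\xi,\vt)\ge c_0|\vt|-|\sigma_1|\,|\xi|\,.
\end{equation}
In particular $|\vt_1|\ge4s$, and by symmetry we may assume $\vt_1>0$.

Let $R_1:=\max\{\vt_1,4|\sigma_1|/c_0\}$. Since $|\xi|\le2+\omega(|\xi-N|)$, \eqref{G2} shows that for some $\e>0$
\begin{equation}\label{tail}
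\e|\vt|\le G(\xi,\vt)+\tfrac{c_1}2\,\omega(|\xi-N|)\qquad\text{whenever }|\vt|\ge R_1\,.
\end{equation}
Choose $v_1\in C^2([0,+\infty))$ with $v_1=0$ on $[0,R_1]$, $0<v_1''\le M_0$ on $(R_1,+\infty)$, and $v_1'\le\e$. Put
$$
v(\vt):=q-q\big((1-\vt/s)^+\big)^3-v_1(\vt)\,,\qquad\theta_0:=(b-3\delta q/s)/M_0\,.
$$
For small $\delta$ we have $\theta_0>0$. Let $V$ be the even function given by $V(\theta):=-\frac12M_0\theta^2$ on $[0,\theta_0]$ and by
$$
V(\theta_0+\delta\vt):=V(\theta_0)-b\delta\vt+\delta^2v(\vt)\qquad\text{for }\vt\ge0\,.
$$
Then $V\in C^2(\R)$, $-M_0\le V''\le0$, and $|V'|<b_V:=b+\delta\sup v_1'$. So (HV) holds for small $\delta$.

Since $V$ is even and concave, $f(\xi,\vt)\ge G(\xi,\vt)/\delta+v(|\vt|)$, with equality for $\vt\ge0$. In particular $f(N,\vt_1)=q$. If $|\vt|\le s$, then $v(|\vt|)\ge\frac qs|\vt|$, and \eqref{G2} gives $3q|\xi|\le\frac{3q}{r_0}G+\frac{3q}{4s}|\vt|$. If $|\vt|\ge s$, then \eqref{tail} gives $v(|\vt|)\ge q-G-\frac{c_1}2\omega(|\xi-N|)$. By \eqref{G}, condition \eqref{f} holds with $c_2=q/(4s)$ as soon as $1/\delta\ge L/r+3q/r_0+1$. Proposition~\ref{crit} concludes the proof.
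\end{proof}

\section{An example}\label{exa}

We finally consider the constitutive law of \cite[Section~5]{DDMM}, namely $m=1$ and
\begin{equation}\label{law}
K:=\{(\sigma,\zeta):|\sigma|^2+\zeta^2\le1\}\,,\qquad V(\theta):=\tfrac12-\tfrac12\sqrt{1+\theta^2}\,.
\end{equation}
Here $\Kr$ is the von Mises ball of radius $\sqrt3/2$.

\begin{theorem}
Let $n\ge3$, let $K$ and $V$ be given by \eqref{law}, and let $\C$ be any elasticity tensor, for instance an isotropic one. Then existence fails for $(K,V,\ell\,\C)$ for every sufficiently small $\ell>0$.
\end{theorem}

\begin{proof}
Multiplication of $u,e,p,z,w$ by $\ell$ transforms the problem for $(K,V,\ell\,\C)$ into the problem for $(K,V_\ell,\C)$, where $V_\ell(\theta):=\ell V(\theta/\ell)$. We apply Proposition~\ref{crit} to the latter, with a nondegenerate $N$ given by Remark~\ref{near}. For large $y$ put
\begin{gather*}
\zeta:=\frac{y}{2\sqrt{1+y^2}}\,,\qquad\alpha:=\sqrt{1-\zeta^2}\,,\qquad\sigma_1:=\alpha N\,,\qquad\vt_1:=\frac\zeta\alpha\,,\qquad\theta_0:=0\,,\\
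\ell:=\frac{\vt_1^2}{2qy^2}\Big(1-\frac1{\sqrt{1+y^2}}\Big)\,,\qquad\delta:=\frac{\ell y}{\vt_1}\,.
\end{gather*}
As $y\to\infty$ we have $\alpha\to\sqrt3/2$, $\vt_1\to1/\sqrt3$, $\delta\to0$, and $\ell/\delta^2\to2q$. By continuity $\ell$ takes all small positive values. The constants below do not depend on $y$.

We have $f(\xi,\vt)=G(\xi,\vt)/\delta+v(|\vt|)$, where now
$$
G(\xi,\vt):=\sqrt{|\xi|^2+\vt^2}-\alpha\,\xi:N-\zeta|\vt|\,,\qquad v(\vt):=\delta^{-2}\big(V_\ell(\delta\vt)+\zeta\delta\vt\big)\,.
$$
Direct computation gives $G(N,\vt_1)=0$, $v(0)=0$, $v(\vt_1)=q$, and $v'(\vt_1)=0$. In particular $f(N,\vt_1)=q$. Since $\alpha^2+\zeta^2=1$, for large $y$ we also have
\begin{equation}\label{Gex}
G\ge\alpha\pi(\xi)+\frac{\alpha^2(|\vt|-\vt_1|\xi|)^2}{2(|\xi|+|\vt|)}\,,\qquad G\ge\frac{|\xi|}8-\frac{|\vt|}2\,.
\end{equation}

Let $a:=\big||\vt|-\vt_1\big|$. If $a>2|\xi-N|$, then $\big||\vt|-\vt_1|\xi|\big|\ge a/2$ and $|\xi|+|\vt|\le2(1+a)$. So in all cases $\omega(a)\le CG+4\omega(|\xi-N|)$. Moreover $0\le-v''(\vt)\le\ell^2/(2\delta^3\vt^3)\le C\delta/\vt^3$ for $\vt>0$. Hence
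$$
v(|\vt|)\ge q-C\delta\,\omega(a)\ge q-C\delta\big(G+\omega(|\xi-N|)\big)\qquad\text{for }|\vt|\ge\tfrac1{30}\,.
$$
The first of these inequalities gives $v(\frac1{30})\ge q/2$ for small $\delta$. By concavity $v(|\vt|)\ge15q|\vt|$ for $|\vt|\le\frac1{30}$, while \eqref{Gex} gives $3q|\xi|\le24qG+12q|\vt|$. Thus \eqref{f} holds with $c_2=3q$ for all large $y$.
\end{proof}

\begin{remark}
The missing solutions have a simple mechanical explanation. By \eqref{lam}, the lower bound $\mathcal G_\lambda$ in \eqref{low} is approached by fine laminates of the states $(e_*,0,\theta_0)$ and $(e_*+\delta d,\delta N,\theta_0+\delta\vt_1)$, with volume fractions $1-\lambda$ and $\lambda$. The plastic strain $\delta N$ is not a pure shear, so the layers fit together only through a jump of the elastic strain, which Definition~\ref{def1} cannot record. The mean stress of these laminates is $\sigma_*+\lambda\delta\,\C d$, and by \eqref{orth} its component along $N$ decreases strictly with $\lambda$. By contrast, the globally stable evolution in the two-dimensional example of \cite{DDMM} has no decreasing branch.
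\end{remark}

\end{document}
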